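# Stability without symmetry and tilted attractors in Einstein-Aether scalar field cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which accelerating Friedmann–Lemaître–Robertson–Walker (FLRW) attractors of Einstein-Aether theory with potential $U(\phi)+Y(\phi)\theta$ survive when no symmetry is imposed. For a wide class of functions $U$ and $Y$, the non-degenerate de Sitter attractors are nonlinearly stable. For a rolling field the answer depends on the sign of one explicit quantity $\Delta$. If $\Delta>0$ the attractor is nonlinearly stable. This includes the phantom attractors, which give a stable Big Rip. If $\Delta<0$ it is unstable to a tilt of the aether. For exponential potentials we construct exact anisotropic inflationary solutions with a tilted aether, and prove that just beyond the threshold they are stable without symmetry. Cosmic no-hair then fails for an open set of initial data.

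## I. INTRODUCTION

Einstein-Aether theory supplements general relativity with a dynamical unit timelike vector field [1]. Its expansion $\theta$ is a spacetime scalar, and Donnelly and Jacobson [2] proposed that the potential of a scalar field may depend on it. Barrow [3] found power-law solutions of this model, whose stability was examined in [4]. For $V=U(\phi)+Y(\phi)\theta$, Paliathanasis, Papagiannopoulos, Basilakos and Barrow [5] listed the critical points of the flat FLRW equations and studied their local stability within that class. They found de Sitter, power-law and phantom attractors. Later work treated other couplings [6] and anisotropic metrics [7]. All of these analyses assume spatial homogeneity.

A physical attractor must also withstand a tilt of the aether and spatial variations of the fields. With a cosmological constant, a small homogeneous tilt decays [8, 9]. With a coupled inflaton, Solomon and Barrow [10] found a tachyonic instability in linear perturbation theory about slow-roll backgrounds. The instability below is the same mechanism. In general relativity, the nonlinear stability of de Sitter and power-law inflation is known [11], and a coupled gauge field can support anisotropic inflation [12]. We know of no corresponding results for the present model.

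We prove two theorems for the full field equations. Theorem 1 decides the nonlinear stability of the accelerating FLRW solutions, apart from borderline cases. Theorem 2 shows that a new anisotropic attractor takes over when the stability threshold is crossed. A hyperbolic formulation of the vacuum theory was given in [13]. We instead adapt the gauge of Kovács and Reall [14]. The idea of interpolating between a crude high-order estimate and a sharp low-order one comes from Rodnianski and Speck [15].

The paper is arranged as follows. Section II defines the model. Section III gives the fate of all expanding flat FLRW solutions and derives the tilt equation. Section IV proves Theorem 1 and applies it. Section V contains the exact solutions and Theorem 2, and Section VI our conclusions.

## II. EINSTEIN-AETHER COSMOLOGY

With signature $(-+++)$ and $8\pi G=1$, the action is

$$S=\int\!\sqrt{-g}\,\Big[\tfrac12R-\tfrac{c_\theta}{6}\theta^2-\tfrac{c_\sigma}{2}\sigma^2-\tfrac{c_\omega}{2}\omega^2+\tfrac{c_\alpha}{2}\alpha^2-\tfrac12(\nabla\phi)^2-U-Y\theta\Big].\tag{1}$$

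Here $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}$, $\omega^2$ and $\alpha^2$ are the squared shear, vorticity and acceleration of the aether $u^\mu$. In the usual notation $c_\theta=c_{13}+3c_2$, $c_\sigma=c_{13}$, $c_\omega=c_1-c_3$ and $c_\alpha=c_{14}$. We put $\kappa=1+c_\theta/2$. The equations of [5] correspond to $\kappa=1$.

The vacuum theory linearised about flat space has two spin-2, two spin-1 and one spin-0 plane waves, independent modulo gauge [16]. Their squared speeds are

$$s_2^2=\frac1{1-c_\sigma},\quad s_1^2=\frac{c_\sigma+c_\omega-c_\sigma c_\omega}{2c_\alpha(1-c_\sigma)},\quad s_0^2=\frac{(c_\theta+2c_\sigma)(2-c_\alpha)}{6\kappa c_\alpha(1-c_\sigma)}.\tag{2}$$

We assume throughout that $\kappa>0$, $c_\sigma<1$, $0<c_\alpha<2$ and $s_0^2,s_1^2>0$.

Extend (1) to non-unit vectors by replacing $u$ with $u/|u|$. Let $-\frac12\mathcal E^{\mu\nu}$, $\mathcal A_\mu$ and $\mathcal K$ be its variational derivatives with respect to $g_{\mu\nu}$, $u^\mu$ and $\phi$. Diffeomorphism invariance gives

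$$\nabla_\mu(\mathcal E^\mu{}_\nu+u^\mu\mathcal A_\nu)=-\mathcal A_\mu\nabla_\nu u^\mu-\mathcal K\nabla_\nu\phi .\tag{3}$$

Hence the four equations $\mathcal E^0{}_\nu+u^0\mathcal A_\nu=0$ contain no second time derivatives. By *data* we mean smooth values of the fields and their first time derivatives on a torus $\mathbb T^3$ that satisfy these constraints.

With a prime for $d/d\phi$, define

$$\lambda=\frac{U'}{U},\qquad \xi=\frac{\sqrt2\,Y'}{\sqrt U},\qquad \mathcal U=2\sqrt{\kappa U/3}+Y .\tag{4}$$

We assume that $U>0$, and that $\lambda$ and $\xi$ are smooth, have bounded derivatives of every order, and have finite limits as $\phi\to\pm\infty$. Their derivatives then tend to zero at infinity. Theorem 1 needs these conditions only near the range of $\phi$ covered by the given solution. Family A of [5], which we call the exponential potentials, is the case of constant $\lambda$ and $\xi$.

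## III. DYNAMICAL SYSTEM

### A. Isotropic solutions

For a flat FLRW metric with $H=\dot a/a=\theta/3>0$,

$$3\kappa H^2=\tfrac12\dot\phi^2+U,\qquad \frac{d}{dt}(2\kappa H+Y)=-\dot\phi^2,\qquad \ddot\phi+3H(\dot\phi+Y')+U'=0 .\tag{5}$$

Set $N=\ln a$, $b=\dot\phi/H$, $x=b/\sqrt{6\kappa}$, $y=\sqrt{1-x^2}$ and $\epsilon=-\dot H/H^2$. Then

$$\frac{dx}{dN}=-3y^2\Big(x+\frac{\xi y}{2}+\sqrt{\frac\kappa6}\,\lambda\Big),\qquad \frac{d\phi}{dN}=b,\qquad \epsilon=3x^2+\frac32\xi xy .\tag{6}$$

Solutions exist for all $N$. The expansion accelerates when $\epsilon<1$, and the equation of state parameter is $w=-1+2\epsilon/3$.

**Proposition.** *If the critical points of $\mathcal U$ are isolated, every solution of (6) with $y>0$ is of one of two types.*

- *Type I: $x\to0$ and $\phi\to\phi_*$, where $\mathcal U'(\phi_*)=0$.*
- *Type II: $\phi\to\pm\infty$ and $x\to x_*$, a zero of the first equation of (6) with the limiting values $\lambda_*,\xi_*$.*

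*Proof.* By (5), the function $2\kappa H+Y=\mathcal U+2\sqrt{\kappa U/3}\,(y^{-1}-1)$ does not increase. If $|\phi|$ does not tend to infinity, the orbit therefore has a limit point with $y>0$. The function is constant on the orbit through any such point, so $x=0$ along that orbit. The point is thus an equilibrium, which means $\mathcal U'=0$. Equilibria are isolated, so the solution converges.

If $|\phi|\to\infty$, then at late times $x$ can cross a value at which the limiting right-hand side is non-zero in one direction only. There are finitely many zeros, so $x$ converges to one of them. ∎

Stars will denote limiting values. Type I corresponds to the points $B_5$, $C_5$ of [5]. Linearisation gives

$$\frac{d^2\delta\phi}{dN^2}+3\frac{d\,\delta\phi}{dN}+3\sqrt{3\kappa/U}\;\mathcal U''\,\delta\phi=0,$$

so the point is a sink if $\mathcal U''>0$ and a saddle if $\mathcal U''<0$.

Type II with $y_*>0$ corresponds to $A_{2,3}$, $B_{2,3,4}$ and $C_{2,3,4}$. There

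$$\epsilon=-\tfrac12\lambda b,\qquad \xi=-\frac{2(b+\kappa\lambda)}{\sqrt{6\kappa-b^2}},\tag{7}$$

and the eigenvalue of the $x$ equation is $-3y^2+\frac32\xi xy=\epsilon-3$. So every accelerating point of type II attracts within the FLRW class. The points with $y_*=0$ have $\epsilon=3$.

### B. Tilt

Following [8, 9], take

$$ds^2=-dt^2+a_1^2dx_1^2+a_2^2(dx_2^2+dx_3^2),\qquad u=\cosh\psi\,\partial_t+a_1^{-1}\sinh\psi\,\partial_1 .$$

Put $H_i=\dot a_i/a_i$. The aether has no vorticity, and its expansion rates and acceleration are

$$\theta_1=\dot\psi\sinh\psi+H_1\cosh\psi,\quad \theta_2=\theta_3=H_2\cosh\psi,\quad \alpha=\dot\psi\cosh\psi+H_1\sinh\psi .$$

The action reduces to $\int a_1a_2^2\,\ell\,dt$, with

$$\ell=-2H_1H_2-H_2^2-\tfrac{c_\theta}{6}\theta^2-\tfrac{c_\sigma}{3}(\theta_1-\theta_2)^2+\tfrac{c_\alpha}{2}\alpha^2+\tfrac12\dot\phi^2-U+\dot Y\cosh\psi .\tag{8}$$

The field equations are its Euler–Lagrange equations at zero energy. A homogeneous shift can be removed by a change of coordinates, so the momentum constraint adds nothing.

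With $J=\frac13c_\theta\theta+\frac23c_\sigma(\theta_1-\theta_2)$, the equation for $\psi$ is

$$c_\alpha(\dot\alpha+2H_2\alpha)\cosh\psi=\big[\dot J+2c_\sigma H_2(\theta_1-\theta_2)+\dot Y\big]\sinh\psi .\tag{9}$$

We linearise about an FLRW solution and use $c_\theta\dot H+\dot Y=-\dot\phi^2-2\dot H$. This gives

$$\frac{d^2\psi}{dN^2}+(3-\epsilon)\frac{d\psi}{dN}+\frac{\Delta}{c_\alpha}\psi=0,\qquad \boxed{\Delta=b^2-(2+c_\alpha)\epsilon+2c_\alpha}\,.\tag{10}$$

From now on $\Delta$ is evaluated at the critical point. For type I, $\Delta=2c_\alpha>0$.

## IV. CRITICAL POINTS WITHOUT SYMMETRY

Let $\mathcal N$ denote the components of $\nabla u/\theta$, $\nabla\phi/\theta$, $U/\theta^2$ and $\mathrm{Riem}/\theta^2$ in an orthonormal frame with time leg $u$.

**Theorem 1.** *Consider an FLRW solution on $\mathbb T^3$ of type I or II with $\epsilon_*<1$, and fix one of its slices.*

*(a) Suppose it is of type I with $\mathcal U''(\phi_*)>0$, or of type II with $x_*\neq0$ and $\Delta>0$. There is an integer $k$ such that all data sufficiently close to its data in $H^k$ generate a solution on $[0,\infty)\times\mathbb T^3$ with the following properties.*

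- *$\mathcal N$ converges uniformly to $\mathcal N_*$. Its largest deviation from the FLRW value tends to zero with the size of the perturbation.*
- *For type I, and for $0<\epsilon_*<1$, all causal geodesics are future complete.*
- *For $\epsilon_*<0$, every future inextendible timelike curve has finite length, and $R\to\infty$ along it.*

*(b) Suppose it is of type II with $\Delta<0$. There is $\rho>0$ such that, for every $N_1$, some Bianchi I data arbitrarily close to its data give $|\mathcal N-\mathcal N_*|\ge\rho$ after more than $N_1$ e-folds.*

Inhomogeneous data are plentiful. When $\dot\phi\ne0$, one can add any small divergence-free tensor to the gravitational momentum and solve the Hamiltonian constraint pointwise for the momentum of $\phi$.

### A. Reduced equations

Let $\hat g=Ug$, $\hat u=U^{-1/2}u$ and $\hat h^{\mu\nu}=\hat g^{\mu\nu}+\hat u^\mu\hat u^\nu$. After division by powers of $U$, the field equations for $(\hat g,\hat u,\phi)$ contain the undifferentiated scalar only through $\Lambda=(\lambda,\lambda',\xi)$. At the critical point,

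$$\hat g=-d\tau^2+e^{2\beta\tau}d\mathbf x^2,\qquad \beta=(1-\epsilon)H/\sqrt U>0 .$$

Choose $M>\beta$, and two distinct positive speeds $s_3,s_4$ different from $1,s_0,s_1,s_2$. For coordinates $x^\mu=(\tau,x^j)$ define

$$\mathcal Df=\hat u(\hat u f)+M\hat uf-s_3^2\,\hat h^\mu{}_\nu\hat\nabla_\mu(\hat h^{\nu\rho}\partial_\rho f),\qquad \mathcal G^\mu=\mathcal Dx^\mu-M\delta^\mu_0 .\tag{11}$$

The gauge condition is $\mathcal G=0$. Every FLRW solution satisfies it with $d\tau=\sqrt U\,dt$.

Put $\mathsf g^{\mu\nu}=-\hat u^\mu\hat u^\nu+s_4^2\hat h^{\mu\nu}$ and $\tilde\partial_\rho=\partial_\rho+M\delta_\rho^0$. The reduced equations are

$$\mathcal E^{\mu\nu}+U^2Z^{\mu\nu}=0,\quad \mathcal A=0,\quad\mathcal K=0,\qquad Z^{\mu\nu}=\mathsf g^{\rho(\mu}\tilde\partial_\rho\mathcal G^{\nu)}-\tfrac12\mathsf g^{\mu\nu}\tilde\partial_\rho\mathcal G^\rho .\tag{12}$$

They form a quasilinear second-order system for the 14 functions $(\hat g_{\mu\nu},\hat u^j,\phi)$.

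Given data close to the background, a change $x^\mu\to x^\mu+\frac12\tau^2f^\mu(\mathbf x)$ arranges $\mathcal G=0$ at $\tau=0$. The constraints and (12) then give $Z^{0\nu}=0$, and hence $\partial_\tau\mathcal G=0$, at $\tau=0$. By (3),

$$\nabla_\mu(U^2Z^{\mu\nu})=0 .\tag{13}$$

This is a linear homogeneous wave equation for $\mathcal G$, with principal part proportional to $\mathsf g^{\mu\rho}\partial_\mu\partial_\rho\mathcal G^\nu$. So $\mathcal G\equiv0$, and the solution of (12) solves the field equations.

We now pass to frame variables. Let $E_i=\mathsf e_i{}^j\partial_j$ be an orthonormal frame for $\hat g_{jk}$, transported by

$$\partial_\tau\mathsf e=-K\mathsf e,\qquad K=\tfrac12\,\mathsf e\,(\partial_\tau\hat g_{jk})\,\mathsf e^T .$$

Let $\mathsf w$ consist of $\hat g_{00}$ and the frame components of $\hat g_{0j}$ and $\hat u^j$. Define

$$p=\partial_\tau(\mathsf w,\phi),\quad q_i=E_i(\mathsf w,\phi),\quad \chi_i=(E_i\mathsf e)\mathsf e^{-1},\quad W=(\mathsf w,p,K,q,\chi).$$

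Equations (12) are invariant under linear changes of the $x^j$, so at any point we may take $\mathsf e=I$. Their solutions therefore satisfy a system of the form

$$\partial_\tau W=A^i(W,\Lambda)E_iW+F(W,\Lambda),\qquad\partial_\tau\phi=p_\phi ,\tag{14}$$

with smooth coefficients. It includes the identities

$$\partial_\tau q_i=E_ip-K_{ij}q_j,\qquad\partial_\tau\chi_i=-E_iK-K_{ij}\chi_j-[K,\chi_i].\tag{15}$$

The critical point is a zero $W_*$ of $F(\cdot,\Lambda_*)$, with $K_*=\beta I$.

**Lemma 1.** *Near any FLRW state, (12) can be solved for the second time derivatives. The matrix $A^i\zeta_i$ is diagonalisable, with real eigenvalues of constant multiplicity for $\zeta\neq0$.*

*Proof.* The potentials contribute only lower-order terms. So the principal symbol $\mathcal P(\zeta)$ of $(\mathcal E,\mathcal A,\mathcal K)$ is that of flat space.

The symbol of (12) is $\mathcal P_r=\mathcal P+\mathsf Z\mathsf G$, where $\mathsf G$ is the symbol of $\mathcal G$. Let $\mathsf L$ be the symbol of an infinitesimal diffeomorphism and $\mathsf B$ that of the divergence in (3). Both have rank four. With $Q_s=s^2\hat h(\zeta,\zeta)-(\hat u\cdot\zeta)^2$, covariance and (12) give

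$$\mathcal P\mathsf L=0,\qquad \mathsf B\mathcal P=0,\qquad \mathsf G\mathsf L\propto Q_{s_3}I,\qquad \mathsf B\mathsf Z\propto Q_{s_4}I,$$

with non-zero factors.

First let $\zeta=d\tau$ at an FLRW state, and suppose $\mathcal P_r\Psi=0$. Applying $\mathsf B$ gives $\mathsf G\Psi=0$, so $\mathcal P\Psi=0$. The kinetic terms of the shear, volume, tilt and scalar are proportional to $1-c_\sigma$, $\kappa$, $c_\alpha$ and $1$, and none of these vanishes. Hence $\Psi$ is pure gauge, and $\mathsf G\Psi=0$ forces $\Psi=0$. So $\mathcal P_r(d\tau)$ is invertible at and near such states.

Now fix $\zeta_i\neq0$. Each $Q_s$ has one positive and one negative root $\zeta_0$, and different speeds give different roots. For each sign we find 14 null vectors of $\mathcal P_r$:

- On $Q_{s_3}=0$, the range of $\mathsf L$ gives four.
- On $Q_{s_4}=0$ we have $\mathsf B\mathcal P_r=0$, which gives four.
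- Each of the five polarisations $\Psi$ of (2), and the scalar wave of speed 1, gives the null vector $\Psi-\mathsf L(\mathsf G\mathsf L)^{-1}\mathsf G\Psi$.

These yield 28 independent eigenvectors of $A^i\zeta_i$ with non-zero eigenvalues. The rank of $A^i\zeta_i$ is at most 28: there are 14 rows for $(p,K)$, and by (15) the other rows are multiples of the 14 components of $(p,K)$. The kernel therefore completes a basis. ∎

If $\Pi_l$ are the spectral projections, $\sum_l\Pi_l^T\Pi_l$ is a smooth symmetriser. The same argument applies to the first-order reduction of (12) in coordinates.

We use the standard theory of such systems [17, Ch. 5]. Smooth data have a unique smooth local solution, which depends continuously on the data in high Sobolev norms on compact time intervals. It continues while the first-order variables stay in a compact part of the hyperbolic region and are bounded in $C^2$.

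### B. Linearisation

Dropping $A^iE_iW$ from (14) leaves an ordinary differential system, which we call the *limit system*. For type I its unknowns are $(W,\phi)$. For type II we set $\Lambda=\Lambda_*$, and the unknown is $W$.

**Lemma 2.** *Let $\epsilon_*<1$, and for type I let $\mathcal U''(\phi_*)>0$. Then every solution of (10), with the tilt in any direction, gives a solution of the linearised limit system. The modes whose exponents have non-negative real part correspond one-to-one to such modes of (10).*

*Proof.* Consider a combination of modes whose exponents have non-negative real part. Any linear function of it that tends to zero vanishes identically.

By (15), $q$ and $\chi$ decay like $e^{-\beta\tau}$, so they vanish. The mode is then a homogeneous linearised solution of (12). In frame components,

$$Z^{00}=-\tfrac12(\partial_\tau+M)\mathcal G^0,\qquad Z^{0i}=-\tfrac12(\partial_\tau+M-\beta)\mathcal G^i,\qquad Z^{ij}=s_4^2Z^{00}\delta^{ij}.$$

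Equation (13) is the conservation law for an energy density $UZ^{00}$ and a flux $UZ^{0i}$. Since $U\propto a^{-2\epsilon}$, it gives $Z^{00}\propto a^{2\epsilon-3-3s_4^2}$ and $Z^{0i}\propto a^{2\epsilon-4}$. Both decay and $M>\beta$, so $\mathcal G=0$. Thus the mode solves the linearised field equations.

These split under rotations into shear, FLRW and tilt parts. The shear obeys $\sigma/H\propto a^{\epsilon-3}$, and the FLRW part decays by Section III A. Both therefore vanish.

The remaining variables are the lapse and shift. The linearised gauge condition fixes them through

$$(\partial_\tau+M)\,\delta\hat u^0=0,\qquad(\partial_\tau+M-\beta)\,\hat u^i=\text{a linear function of the tilt and its derivative}.$$

The homogeneous solutions of these two equations decay, so the tilt determines the mode. Conversely, solving them lifts any solution of (10). ∎

### C. Control of spatial derivatives

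Let $L$ be the limit, at the critical point, of the Jacobian of $(F(W,\Lambda(\phi)),p_\phi)$ with respect to $(W,\phi)$. For type II we have $\Lambda'_*=0$, so $\phi$ only adds the eigenvalue zero. If $\Delta\ge0$, Lemma 2 shows that $L$ has no eigenvalue with positive real part.

**Lemma 3.** *Suppose $L$ has no eigenvalue with positive real part. There are $k$ and $\rho_0>0$ with the following property. Let a solution of (12) on $[0,T)\times\mathbb T^3$, for any admissible potentials, satisfy*

$$|W-W_*|+|\Lambda-\Lambda_*|+|\Lambda'-\Lambda'_*|<\rho_0 .\tag{16}$$

*Let $\delta=\|\partial(W,\phi,\mathsf e)|_{\tau=0}\|_{H^{k-1}}$, where $\partial$ is the spatial gradient. If $\delta$ is small enough, given the potentials and a bound on $\mathsf e^{\pm1}$ at $\tau=0$, then*

$$|E_iW|\le C\delta e^{-\beta\tau/2},\tag{17}$$

*with $C$ independent of $T$ and $\delta$. If $T<\infty$, the solution extends beyond $T$.*

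*Proof.* We use a small number $\eta>0$ and an absolute integer $m$, both fixed below. Constants $C_0$ are independent of $k$ and $\eta$. Constants $c$ may depend on $k$ but not on $\eta$. Constants $C$ may depend on both.

Take $\rho_0$ so small that $|K-\beta I|\le\eta$. Put $f=C_1^{-1}e^{(\beta-\eta)\tau}\mathsf e$, where $C_1$ bounds $\mathsf e$ at $\tau=0$. Then $\partial_\tau f=(\beta-\eta-K)f$, so $|f|\le1$ and $|f^{-1}|\le Ce^{2\eta\tau}$. The vector $X=(W,\phi,f)$ satisfies

$$\partial_\tau X=C_1e^{-(\beta-\eta)\tau}\mathcal B^j(X)\partial_jX+\mathcal F(X),\tag{18}$$

where $\mathcal B^j=A^if_i{}^j$ acts on $W$ only. All derivatives of $\mathcal B^j$ and $\mathcal F$ are bounded, and $|D\mathcal F|\le C_0$.

The matrix $D\mathcal F$ is block triangular. Its $(W,\phi)$ block is close to $L$, and its $f$ block is non-positive. Use a scaled Jordan basis for $L$, give $f$ a small weight, and reduce $\rho_0$. We obtain a constant inner product in which

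$$\langle D\mathcal F\,V,V\rangle\le\eta\langle V,V\rangle\quad\text{for all }V.\tag{19}$$

Define

$$n_j(\tau)=\sup_{\tau'\le\tau}e^{-j\eta\tau'}\|\partial^jX(\tau')\|_\infty,\qquad n=\max_{1\le j\le m}n_j ,$$

and work on an interval on which $n\le1$.

*High derivatives.* Let $V=\partial^kX$, and write $\|\cdot\|$ for the $L^2$ norm. Differentiate (18) and apply the Gagliardo–Nirenberg product inequalities to $\partial X$. This gives

$$\partial_\tau V=C_1e^{-(\beta-\eta)\tau}\mathcal B^j\partial_jV+D\mathcal F\,V+\mathcal R,$$
$$\|\mathcal R\|\le Ce^{c\eta\tau}\big(e^{-\beta\tau}\|V\|+\|\partial X\|_{H^{k-2}}\big).$$

Let $\Sigma$ be the pseudodifferential operator whose symbol is the square root of the symmetriser at $(W,\Lambda,f\zeta)$, extended by the identity on $(\phi,f)$. This symbol and its inverse are bounded by $C_0$. Its time derivative is bounded by $C_0+Ce^{(c\eta-\beta)\tau}$, by (18) and because $\partial_\tau(f\zeta)=(\beta-\eta-K)f\zeta$.

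The formulas for adjoints and compositions hold up to operators of one order lower, whose norms are controlled by finitely many derivatives of the symbols [17]. Let $m-1$ be that number. Since $n\le1$ and $|f^{-1}|\le Ce^{2\eta\tau}$, all these remainders are $O(e^{c\eta\tau})$. Two facts follow.

- The operator $\Sigma^*\Sigma\,\mathcal B^j\partial_j$ is skew-adjoint, up to an $L^2$-bounded operator of norm $Ce^{c\eta\tau}$.
- An operator with zero-order symbol $\mathsf a$, where $|\mathsf a|\le C_0$, obeys $\|\mathrm{Op}(\mathsf a)V\|\le3C_0\|V\|+Ce^{c\eta\tau}\|V\|_{H^{-1}}$. To see this, apply the calculus to $(4C_0^2-\mathsf a^*\mathsf a)^{1/2}$.

Once $c\eta<\beta/2$, we obtain

$$\|V\|\le C_0\|\Sigma V\|+Ce^{c\eta\tau}\|\partial X\|_{H^{k-2}},$$
$$\partial_\tau\|\Sigma V\|^2\le(C_0+Ce^{-\beta\tau/2})\|V\|^2+Ce^{c\eta\tau}\|V\|\,\|\partial X\|_{H^{k-2}} .$$

By interpolation, the terms $Ce^{c\eta\tau}\|\partial X\|_{H^{k-2}}$ are at most $\frac12\|V\|+Ce^{c\eta\tau}\|\partial X\|$, with larger $C$ and $c$. Also $\|\partial X\|\le Cne^{\eta\tau}$. Gronwall's inequality gives

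$$\|V\|\le C(\delta+n)e^{(C_0+c\eta)\tau}.\tag{20}$$

*Interpolation.* With $\vartheta=(m+2)/(k-1)$ we have $\|\partial X\|_{C^m}\le C\|\partial X\|^{1-\vartheta}\|V\|^\vartheta$. Fix $k$ so that $\vartheta<1$ and $C_0\vartheta\le\beta/4$. Then fix $\eta$ so small that the finitely many terms $c\eta$ add up to less than $\beta/4$. By (20), both $E_iW$ and the first term on the right of (18) are bounded in $C^m$ by $C(\delta+n)e^{-\beta\tau/2}$.

*Low derivatives.* Differentiate (18) $j\le m$ times and use (19) at each point of $\mathbb T^3$. For $j\ge2$ the products of lower derivatives are at most $Ce^{j\eta\tau}\sum_{i<j}n_i$, and for $j=1$ there are none. Hence

$$n_j(\tau)\le C\delta+C\sum_{i<j}n_i(\tau)+C\int_0^\tau e^{-\beta\tau'/2}n(\tau')\,d\tau' .$$

Induction on $j$ and Gronwall's inequality give $n\le C\delta$. For small $\delta$ this improves the assumption $n\le1$, which therefore holds on all of $[0,T)$. This proves (17), and the continuation criterion applies. ∎

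### D. Proof of Theorem 1

*Part (a).* By continuous dependence on the data, we may move $\tau=0$ to a time at which the background is as close to the critical point as we wish. While (16) holds, Lemma 3 gives at each point of $\mathbb T^3$

$$\partial_\tau W=F(W,\Lambda(\phi))+O(\delta e^{-\beta\tau/2}).\tag{21}$$

By Lemma 2 the critical point is a hyperbolic sink of the limit system. It therefore has a quadratic Lyapunov function $\mathcal Q$.

For type I, $\partial_\tau\mathcal Q\le-c_0\mathcal Q+C\delta^2e^{-\beta\tau}$ near the sink, for some $c_0>0$.

For type II the right side has the extra term $C|\Lambda-\Lambda_*|^2$. Since $x_*\ne0$, the rate $p_\phi$ keeps its sign and stays away from zero. So $\phi\to\pm\infty$ uniformly, and the extra term stays small and tends to zero.

In both cases (16) persists, the solution is global, and $W\to W_*$ uniformly. Also $E_iW$ and $\partial_\tau W$ tend to zero. Since $\mathcal N$ is a smooth function of these quantities and $\Lambda$, the statements about $\mathcal N$ follow.

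Next, $\partial_\tau\ln U=\lambda p_\phi\to-2\epsilon_*(H/\sqrt U)_*$. If $\epsilon_*<0$, then $U$ grows exponentially. The length of a timelike curve is at most $C\int U^{-1/2}d\tau<\infty$, and $R\sim6(2-\epsilon_*)H^2\to\infty$.

For type I, and for $\epsilon_*>0$, $U$ is bounded. Let $\mathsf k$ be the tangent of a causal geodesic with affine parameter $s$, and let $\mathsf E=-g(\mathsf k,u)$. Then

$$\frac{d\mathsf E}{ds}\le-\big(\tfrac13\theta-|\sigma|\big)|\mathsf k_\perp|^2+\mathsf E\,|\alpha|\,|\mathsf k_\perp| .$$

At late times $|\sigma|/\theta$ and $|\alpha|/\theta$ are small, so the right side is negative whenever $\mathsf E^2\ge-2g(\mathsf k,\mathsf k)$. Thus $\mathsf E$ is bounded. So is $d\tau/ds\le C\sqrt U\,\mathsf E$, and the geodesic is complete.

*Part (b).* Here $x_*\ne0$, since otherwise $\Delta=2c_\alpha$. We use the system (8), with $N=\frac13\ln(a_1a_2^2)$.

Near the critical point, it gives $\psi_{NN}$ as a smooth function of $x$, the normalised shear, $\psi$, $\psi_N$, $\lambda$ and $\xi$. This function is odd in $(\psi,\psi_N)$. Hence $\psi_{NN}+\mathsf A\psi_N+\mathsf C\psi=0$, where the coefficients are continuous functions of the state and equal those of (10) at the critical point.

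In a fixed neighbourhood of that point, $|\mathsf A|\le\mathsf A_1$ and $\mathsf C\le-\mathsf C_1<0$. Choose $\varpi>0$ with $\varpi^2+\mathsf A_1\varpi<\mathsf C_1$. The cone $\psi_N\ge\varpi\psi>0$ is then invariant, and in it $\psi$ grows at least like $e^{\varpi N}$.

At a late time, give the FLRW solution an arbitrarily small tilt in this cone, and adjust $H$ at second order to satisfy the constraint. The solution must leave the neighbourhood. Because $x_*\neq0$, the quantities $\mathcal N$ determine $x$, the shear, $\psi$ and $\psi_N$ locally, so $\mathcal N$ moves a fixed distance. Evolving backwards gives arbitrarily close data on the original slice. ∎

### E. Application

a. Suppose $\mathcal U\to\infty$ at both ends and its critical points are non-degenerate. Since $\mathcal U\le2\kappa H+Y$, every expanding flat FLRW solution is of type I. All of them are nonlinearly stable, except the countably many orbits that tend to a maximum of $\mathcal U$.

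b. If $\epsilon_*\le0$, then $\Delta>0$. So every solution that approaches the point $C_4$ of [5] with $\xi_*\neq0$ is nonlinearly stable. So is every solution that approaches a phantom point, and these give an open set of data ending in a Big Rip.

c. For $\lambda_*\neq0$, (7) gives

$$\Delta=4\epsilon^2/\lambda^2-(2+c_\alpha)\epsilon+2c_\alpha .$$

Let $c_\alpha<\frac12$ and $\lambda^2\ge4/(2-c_\alpha)$. Then $\Delta\le0$ at $\epsilon=1$, and $\Delta\le-2c_\alpha(1-c_\alpha)(1-2c_\alpha)<0$ at $\epsilon=2c_\alpha$. By convexity, every such attractor with

$$-1+\tfrac43c_\alpha\le w<-\tfrac13$$

is unstable, although it attracts within the FLRW class. Observations require $c_\alpha\lesssim10^{-5}$ [18]. On potentials too steep to accelerate in general relativity, this excludes almost the whole range $-1<w<-\frac13$.

## V. EXACT SOLUTIONS

In this section $\lambda$ and $\xi$ are constant, and we also assume $c_\theta\ge0$ and $c_\sigma\ge0$. We look for solutions of (8) with constant $\psi\neq0$ and

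$$a_1=t^{1/\epsilon},\qquad a_2=t^{r/\epsilon},\qquad\dot\phi=bH_1,\qquad\epsilon=-\tfrac12\lambda b .$$

We evaluate all quantities in units where $H_1=1$, and put $P=-\partial\ell/\partial H_1$.

The equations for $a_1$ and $a_2$ coincide if $\partial\ell/\partial H_2=-2P$. This reads $(r-1)(1-c_\sigma\cosh^2\psi)=c_\alpha\sinh^2\psi$. It is solved, for any $z>0$, by

$$r=1+c_\alpha z,\qquad\cosh^2\psi=\frac{1+z}{1+c_\sigma z}.\tag{22}$$

Explicitly,

$$P=2r+\tfrac13\big[c_\theta(1+2r)-2c_\sigma(r-1)\big]\cosh^2\psi-c_\alpha\sinh^2\psi .$$

The constraint and the $a_1$ equation are

$$2U=(1+2r)P-b^2,\qquad\dot Y\cosh\psi=\epsilon P-b^2 .$$

Together they imply the scalar equation, $(1+2r)(b+Y'\cosh\psi)-\epsilon b+\lambda U=0$. Inserting $\dot Y$ into (9) and (4) leaves the two conditions

$$D(\lambda,b,z):=b^2+\tfrac12\lambda b\,(2r+c_\alpha)+2c_\alpha r(1+z)=0,\tag{23}$$

$$\xi=\Xi(\lambda,b,z):=-\frac{\lambda P+2b}{\cosh\psi\,\sqrt{(1+2r)P-b^2}} .\tag{24}$$

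Equation (23) is linear in $\lambda$. So each pair $b\neq0$, $z>0$ with $(1+2r)P>b^2$ gives explicit values of $\lambda$ and $\xi$, and an exact solution.

These solutions accelerate in every direction when $\epsilon<1$. Their aether shear is

$$\frac{\sigma^2}{\theta^2}=\frac23\Big(\frac{c_\alpha z}{3+2c_\alpha z}\Big)^2.$$

Their Weyl tensor is purely electric and proportional to $(r-1)(1-\epsilon)$. As $z\to0$, (24) becomes (7) and (23) becomes $\Delta=0$. The family therefore branches from the threshold of Theorem 1.

**Theorem 2.** *Let the exponential potential with parameters $(\lambda_*,\xi_*)$ have an accelerating FLRW critical point with $\Delta=0$.*

*(a) That critical point is stable in the sense of Theorem 1(a).*

*(b) For every $(\lambda,\xi)$ near $(\lambda_*,\xi_*)$ with $\Delta<0$, there is an accelerating solution (22)–(24) with small $z>0$. For some $k$, all data sufficiently close in $H^k$ to its data on $\mathbb T^3$ generate a future geodesically complete solution. In it, $\mathcal N$ approaches uniformly the values taken by that solution and its rotations. In particular, $\sigma^2/\theta^2$ and $\mathrm{Weyl}^2/\theta^4$ tend to non-zero constants.*

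*Proof. Step 1: the branch lies on the unstable side.* Fix $b=b_*$, and let $\lambda(z),\xi(z)$ be given by (23) and (24). The isotropic critical point for these parameters has a value $b_0(z)$ determined by $\Xi(\lambda,b_0,0)=\Xi(\lambda,b,z)$. Its threshold quantity is $\Delta=D(\lambda,b_0,0)$. Differentiating at $z=0$,

$$\frac{d\Delta}{dz}=-D_z+D_b\,\frac{\Xi_z}{\Xi_b}.$$

At $z=0$ we have $P=2\kappa$ and $b^2=(2+c_\alpha)\epsilon-2c_\alpha$. Hence $0<\epsilon<1$ and $b^2<2-c_\alpha$. Write $\Theta=6\kappa-b^2$ and $\Upsilon=2\kappa\epsilon-b^2$. Then

$$D_z=2c_\alpha(1+c_\alpha-\epsilon),\qquad bD_b=b^2-2c_\alpha,\qquad\Theta^{3/2}\Xi_b=-4\kappa(3-\epsilon),$$

$$P_z=(1-c_\sigma)\big(c_\theta-\tfrac13c_\alpha\big)+\tfrac43\kappa c_\alpha,$$

$$\begin{aligned}b\,\Theta^{3/2}\Xi_z&=(2\epsilon\Theta-3\Upsilon)P_z-\Upsilon\big[(1-c_\sigma)\Theta+4\kappa c_\alpha\big]\\&=(3-\epsilon)\Big\{\tfrac83\kappa c_\alpha b^2+(1-c_\sigma)\big[2\kappa(b^2-2c_\alpha)-(2-\tfrac13c_\alpha)b^2\big]\Big\}.\end{aligned}$$

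With $\varrho=(6-c_\alpha)/(6\kappa)\in(0,1)$, this gives $d\Delta/dz=-\Gamma$, where

$$\Gamma=\tfrac23c_\alpha\big[3-c_\alpha-(1-c_\alpha)\epsilon\big]+(1-c_\sigma)\frac{b^2-2c_\alpha}{2b^2}\big[(1-\varrho)b^2-2c_\alpha\big].\tag{25}$$

The first term is positive. If $b^2\le2c_\alpha$, the second is non-negative. If $b^2>2c_\alpha$, the second exceeds $-c_\alpha$. In that case $c_\alpha<\frac23$, so the first exceeds $\frac43c_\alpha$. Hence $\Gamma>0$ always.

Since $\Xi_b\neq0$, the line $z=0$ maps regularly onto the threshold curve. Since $\Gamma\neq0$, the map $(b,z)\mapsto(\lambda,\xi)$ is a local diffeomorphism. It takes $z>0$ onto the side $\Delta<0$.

*Step 2: the solutions are equilibria of the limit system.* In its proper time $\hat t$, the metric $\hat g$ has scale factors $e^{\beta_i\hat t}$. Up to errors in the constant coefficients that vanish as $z\to0$,

$$\mathcal D\hat t=M,\qquad\mathcal De^{-\beta_1\hat t}=\beta_1(\beta_1-M)e^{-\beta_1\hat t}.$$

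Also $\mathcal Dx_1$ is a small multiple of $e^{-\beta_1\hat t}$, and $\mathcal Dx_2=\mathcal Dx_3=0$. So we achieve $\mathcal G=0$ by rescaling $\hat t$ and adding a multiple of $e^{-\beta_1\hat t}$ to $x_1$. In these coordinates $W$ is constant and close to $W_*$. Rotating the frame gives a sphere of equilibria.

*Step 3: the sphere attracts.* At the threshold, Lemma 2 shows that the limit system has a three-dimensional centre space. It is parametrised by the tilt vector $\mathbf v$, with $|\mathbf v|=\sinh\psi$. All other eigenvalues have negative real part.

There is therefore a parameter-dependent centre manifold, which is $O(3)$-invariant, locally attracting, and contains all nearby equilibria [19]. By symmetry the flow on it is

$$\partial_\tau\mathbf v=\big[-k_0\Delta-k_1|\mathbf v|^2+O(|\mathbf v|^4)\big]\mathbf v ,$$

with $k_0,k_1$ continuous in $(\lambda,\xi)$. Equation (10) gives $k_0>0$.

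The bracket vanishes on the curve of Step 1. There $\Delta=-\Gamma z+O(z^2)$ and $|\mathbf v|^2=(1-c_\sigma)z+O(z^2)$. So at the threshold

$$k_1=\frac{k_0\Gamma}{1-c_\sigma}>0 .$$

Consequently $W_*$ is asymptotically stable when $\Delta=0$. When $\Delta<0$ is small, there is exactly one nearby sphere of equilibria. It is the sphere of Step 2, and it is asymptotically stable.

*Step 4: removal of symmetry.* Apply Lemma 3 at the threshold point, where $L$ has no eigenvalue with positive real part. For nearby parameters the sphere lies inside the region (16). So (21) holds for as long as a perturbed solution stays near the sphere.

A compact asymptotically stable set has a smooth strict Lyapunov function [20]. Under the small, decaying forcing in (21), this function stays small and tends to zero, uniformly on $\mathbb T^3$. The solution is therefore global, and $W$ approaches the sphere, or $W_*$ in case (a).

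Finally, $U$ decreases, and $|\sigma|/\theta$ and $|\alpha|/\theta$ are small. The statements on $\mathcal N$ and on completeness follow as in Section IV D. ∎

## VI. CONCLUSIONS

The local FLRW analysis of [5] does not decide which accelerating solutions are attractors of the theory. The non-degenerate de Sitter sinks and the phantom points remain stable under arbitrary small perturbations. The rolling solutions are stable if $\Delta>0$ and unstable if $\Delta<0$. For exponential potentials with $c_\theta,c_\sigma\ge0$, an accelerating power-law solution is stable exactly when $\Delta\ge0$.

Just beyond this threshold, the isotropic attractor is replaced by the exact solutions (22)–(24). In them the aether keeps a constant tilt and inflation keeps a constant anisotropy, for an open set of data without symmetry.

We have not treated the pressureless fluid included in [5], non-accelerating solutions, degenerate minima of $\mathcal U$, or type II limits with $x_*=0$. The stability of the tilted solutions is proved only near the threshold. Their behaviour at large tilt remains open.
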